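# A short proof of the Mekler–Shelah theorem on almost free algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mekler and Shelah's theorem says that, consistently relative to large cardinals, a variety has an almost free, essentially non-free algebra of cardinality $\aleph_n$ if and only if it satisfies the construction principle $\mathrm{CP}_n$. We prove both directions by iterating one elementary equivalence between a cardinal and its successor. We also give an explicit variety that satisfies $\mathrm{CP}_1$ but not $\mathrm{CP}_2$.

## 1. Introduction

Fix a nontrivial variety in a countable language. A *basis* of an algebra is a set that freely generates it. Write $F(W)$ for the free algebra on $W$, and $A[W]=A*F(W)$ for the result of freely adjoining new generators $W$ to $A$. We call $A$ a *free factor* of $A[W]$. An algebra $A$ is *essentially non-free* if no $A[W]$ is free.

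For regular uncountable $\kappa$, a *filtration* of $A$ is a continuous increasing chain $(A_\alpha)_{\alpha<\kappa}$ of subalgebras of size $<\kappa$ with union $A$. An algebra of cardinality $\kappa$ is *almost free*, or *$\kappa$-free*, if it has a filtration by free algebras.

The principle $\mathrm{CP}_n$ says that there are countable free algebras $H\subseteq I\subseteq L=I[\omega]$, and a basis of $H$ partitioned into $n$ infinite blocks, such that:

- every subset of this basis that meets some block in a finite set generates a free factor of $L$;
- $H$ is not a free factor of $L$.

### Known results

Eklof and Mekler [EM1] proved that $\mathrm{CP}_1$ is equivalent to the existence of an almost free, essentially non-free algebra of cardinality $\aleph_1$. The main theorem of Mekler and Shelah [MS] is the corresponding equivalence for $\mathrm{CP}_n$ and $\aleph_n$. It assumes reflection principles $\Delta_{\aleph_l,\aleph_k}$ for $k<l\le n$, recalled in §5. For their consistency from infinitely many supercompact cardinals, [MS] refers to Magidor and Shelah [MaS]. See Theorems 1.1, 4.9 and 4.10 of [MS]; all numbering refers to the arXiv version.

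I know of no other proof. The recent papers [HPQ1, HPQ2] develop the one-block principle $\mathrm{CP}_1$ in other directions.

### What is proved here

We use the following principle, for regular uncountable $\lambda$.

> **$\mathrm R(\lambda)$.** Let $C\subseteq\lambda^+\setminus\lambda$ be a club, and for each $\alpha\in C$ let $\mathcal C_\alpha$ be a club in $[\alpha]^{<\lambda}$. Then there is a club $D\subseteq C$ such that, for all $\alpha<\beta$ in $D$, $s\in[\alpha]^{<\lambda}$ and $t\in[\beta]^{<\lambda}$, there are $\delta\in C$ and $x,y$ with
> $$s\subseteq x\in\mathcal C_\alpha\cap\mathcal C_\delta,\qquad t\subseteq y\in\mathcal C_\beta\cap\mathcal C_\delta .$$

**Theorem 1.** *Let $n\ge1$.*

1. *If a variety satisfies $\mathrm{CP}_n$, it has an almost free, essentially non-free algebra of cardinality $\aleph_n$.*
2. *The converse holds if $\mathrm R(\aleph_k)$ holds for $1\le k<n$.*
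3. *$\Delta_{\lambda^+,\lambda}$ implies $\mathrm R(\lambda)$.*
4. *If there are infinitely many supercompact cardinals, then in some forcing extension $\mathrm R(\aleph_k)$ holds for all $1\le k<\omega$.*

Parts 1–3 give the implication stated in [MS]. Parts 1, 2 and 4 give the consistency theorem, for all varieties and all $n$ simultaneously.

The new contribution is the proof. The original uses $L_{\infty\kappa}$-freeness, purity games, varieties in uncountable languages, and forcing arguments about algebras. For part 1 it imports the theory of $\lambda$-systems from [EM2]. Its final reflection argument is written out only for $n=2$. Our proof needs none of these tools and treats all $n$ alike. The algebra rests on one observation about bases, Lemma 2(a), and parts 3 and 4 involve no algebra.

We prove part 4 directly. This also repairs a difficulty in [MS]: as printed there, $\Delta_{\aleph_3,\aleph_2}$ is refutable (Remark 8).

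We keep from [MS, Theorem 4.8] the idea of gaining one block each time the cardinal drops. Lemmas 2(c) and 3 are variants of [MS, Theorem 4.3] and are proved here. Gluing algebras along almost disjoint sets is a classical method; see [EM1, EM2].

## 2. Basic sets and obstructions

Call $Y\subseteq A$ **basic in $A$** if $Y$ is contained in a basis of some $A[W]$. Subsets of basic sets are basic. An algebra is essentially non-free exactly when $\emptyset$ is not basic in it.

**Lemma 2.** *Let $Y\subseteq A$, and let $\lambda$ be an infinite regular cardinal.*

**(a)** *$Y$ is basic in $A$ if and only if it is basic in $A[W]$. In that case $Y\cup W$ is basic in $A[W]$.*

**(b)** *If $Y$ is basic and $|A|\le|W|=\lambda$, then $Y$ is contained in a basis of $A[W]$.*

**(c)** *Suppose that $Y'\subseteq Y$ is basic and that all members of $[Y]^{<\lambda}$ are basic. Then $Y'\cup s$ is basic for every $s\in[Y]^{<\lambda}$.*

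We often apply (a) to a subset $U$ of a basis $X$, using $\langle X\rangle=\langle U\rangle[X\setminus U]$.

*Proof.* (a) If $X$ is a basis of $A[U]$, then $X\cup W$ is a basis of $A[W][U]$. The converse holds because $A[W][U]=A[W\sqcup U]$.

(b) Let $X\supseteq Y$ be a basis of $A[U]$, where we may assume $|U|\ge\lambda$. Closing off in $\omega$ steps gives $U'\subseteq U$ of size $\lambda$ and $Y\subseteq X'\subseteq X$ with $\langle X'\rangle=\langle A\cup U'\rangle=A[U']$. Rename $U'$ as $W$.

(c) Let $X\supseteq Y'$ be a basis of $A[W]$, and choose $U\in[X]^{<\lambda}$ with $s\subseteq\langle U\rangle$. The set $s\cup(Y'\cap U)$ is basic in $A$. By (a) it is basic in $A[W]$, and hence in $\langle U\rangle$. By (a) again, its union with $X\setminus U$ is basic in $A[W]$. That union contains $Y'\cup s$. ∎

We also use two routine facts about a filtration $(A_\alpha)_{\alpha<\kappa}$ of $A$.

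**(F1)** If $X$ is a basis of $A$, then $A_\alpha=\langle X\cap A_\alpha\rangle$ for club many $\alpha$.

**(F2)** Let $W=\{w_\xi:\xi<\kappa\}$ and $W_\alpha=\{w_\xi:\xi<\alpha\}$. For club many $\alpha$, the natural map $A_\alpha[W_\alpha]\to A[W]$ is injective. These algebras therefore form a filtration of $A[W]$.

The first holds because any two filtrations agree on a club. For the second, $A[W]$ is the direct limit of the continuous system $A_\alpha[W_\alpha]$. All eventual identifications between elements of stage $\alpha$ occur by some stage $g(\alpha)<\kappa$. Take the limit ordinals closed under $g$.

**Definition.** Let $\kappa$ be an infinite regular cardinal and $j\ge1$. A **$(\kappa,j)$-obstruction** is a free algebra of cardinality $\kappa$ with a non-basic subset $Y=Y^1\sqcup\dots\sqcup Y^j$ such that

- each $Y\setminus Y^i$ is basic, and
- each subset of $Y$ of size $<\kappa$ is basic.

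For uncountable $\kappa$, a **$(\kappa,0)$-obstruction** is an almost free, essentially non-free algebra of cardinality $\kappa$, with the non-basic subset $Y=\emptyset$.

**Lemma 3.** *$\mathrm{CP}_n$ holds if and only if there is an $(\aleph_0,n)$-obstruction.*

*Proof.* Let $I$ be countable, and let $J\subseteq I$ be a basis of $\langle J\rangle$. By Lemma 2(b), $\langle J\rangle$ is a free factor of $I[\omega]$ exactly when $J$ is basic in $I$. So a witness to $\mathrm{CP}_n$ gives an obstruction in $I$.

Conversely, let $(I,Y)$ be an $(\aleph_0,n)$-obstruction. Since its finite subsets are basic, $Y$ is a basis of $H=\langle Y\rangle$. By Lemma 2(c), every subset of $Y$ meeting some block in a finite set is basic. In particular all blocks are infinite. Thus $H\subseteq I\subseteq I[\omega]$ witnesses $\mathrm{CP}_n$. ∎

**Theorem 4.** *Let $\lambda$ be an infinite regular cardinal and $j\ge0$.*

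- **Down.** *Assume $\lambda=\omega$ or $\mathrm R(\lambda)$. If there is a $(\lambda^+,j)$-obstruction, there is a $(\lambda,j+1)$-obstruction.*
- **Up.** *If there is a $(\lambda,j+1)$-obstruction, there is a $(\lambda^+,j)$-obstruction.*

Parts 1 and 2 of Theorem 1 follow from Lemma 3 by moving in either direction along
$$(\aleph_0,n),\ (\aleph_1,n-1),\ \dots,\ (\aleph_n,0).$$

In §§3–5 we write $\kappa=\lambda^+$, and *small* means of size $<\lambda$.

## 3. Stepping down

Let $(B,Y)$ be a $(\kappa,j)$-obstruction. There is a filtration of $B$ with $Y\cap B_\alpha$ basic in $B_\alpha$ for all $\alpha$. For $j=0$ this follows from almost freeness. For $j\ge1$, use initial segments of a basis and Lemma 2(a).

Put $A=B[W]$ and $A_\alpha=B_\alpha[W_\alpha]$ as in (F2), and identify the universe of $A$ with $\kappa$. By Lemma 2(b), choose bases $T^i\supseteq Y\setminus Y^i$ of $A$ for $1\le i\le j$. Fix a club $C\subseteq\kappa\setminus\lambda$ on which (F2) holds, such that for $\alpha<\beta$ in $C$,
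$$A_\alpha=\alpha,\qquad Y\cap A_\alpha=Y\cap B_\alpha,\qquad A_\alpha=\langle T^i\cap A_\alpha\rangle,\qquad |\beta\setminus\alpha|=\lambda .$$
For $\alpha\in C$, Lemma 2(b) gives a basis $X_\alpha$ of $A_\alpha$ containing $Y\cap A_\alpha$.

For $\alpha<\beta$ in $C$, put
$$Z_{\alpha\beta}=X_\alpha\cup(Y\cap A_\beta).$$
We show that some $(A_\beta,Z_{\alpha\beta})$ is a $(\lambda,j+1)$-obstruction.

**Step 1: deleting a block leaves a basic set.** Partition $Z_{\alpha\beta}$ into the $j+1$ blocks
$$X_\alpha,\qquad Y^i\cap(A_\beta\setminus A_\alpha)\quad(1\le i\le j).$$
Deleting the first leaves a subset of $X_\beta$. Deleting the block with index $i$ leaves a subset of $X_\alpha\cup(T^i\cap(A_\beta\setminus A_\alpha))$, which is also a basis of $A_\beta$.

**Step 2: there is a club $D\subseteq C$ such that, for $\alpha<\beta$ in $D$, every small $s\subseteq Z_{\alpha\beta}$ is basic in $A_\beta$.** Write $s_0=s\cap A_\alpha\subseteq X_\alpha$ and $s_1=s\setminus A_\alpha\subseteq Y$.

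*Suppose $\lambda>\omega$.* Apply $\mathrm R(\lambda)$ to the clubs
$$\mathcal C_\gamma=\{\langle U\rangle:U\subseteq X_\gamma\text{ small}\}$$
to get $D$. Given $\alpha,\beta,s$, choose $\delta,x,y$ with
$$s_0\subseteq x\in\mathcal C_\alpha\cap\mathcal C_\delta,\qquad s\subseteq y\in\mathcal C_\beta\cap\mathcal C_\delta .$$
Then $s_1\subseteq Y\cap A_\delta\subseteq X_\delta$, and $s_1$ is disjoint from $x\subseteq A_\alpha$. The set $s_0$ is basic in $A_\alpha$. Four applications of Lemma 2(a) show in turn that

- $s_0$ is basic in $x$;
- $s=s_0\cup s_1$ is basic in $A_\delta$;
- $s$ is basic in $y$;
- $s$ is basic in $A_\beta$.

*Suppose $\lambda=\omega$.* Let $\mathcal F$ consist of the finite sets contained in $X_\delta$ for stationarily many $\delta$. By Fodor's lemma:

- for club many $\alpha$, every finite subset of $X_\alpha$ is in $\mathcal F$;
- for $t\in\mathcal F$ and $a\in A$, there is $t'\in\mathcal F$ with $t\subseteq t'$ and $a\in\langle t'\rangle$.

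Let $D\subseteq C$ be a club of ordinals that satisfy the first statement and are closed under a choice of $t'$ in the second. For $\alpha<\beta$ in $D$ we have $s_0\in\mathcal F$. Hence $s\in\mathcal F$, because $s_1\subseteq X_\delta$ for all $\delta\ge\beta$ in $C$. Enumerate the countable algebra $A_\beta$ and apply the second statement repeatedly inside it, starting from $s$. The union of the resulting finite sets is a basis of $A_\beta$ containing $s$.

**Step 3: for some $\alpha<\beta$ in $D$, the set $Z_{\alpha\beta}$ is not basic in $A_\beta$.** Suppose otherwise, and let $\alpha<\beta$ be consecutive elements of $D$. The set $Z_{\alpha\beta}$ lies in $B_\beta[W_\alpha]$, and $A_\beta$ is obtained from this algebra by adjoining $\lambda$ free generators. By Lemma 2(a) and (b), $Z_{\alpha\beta}$ extends to a basis $X_\alpha\sqcup S_\alpha$ of $A_\beta$. Thus
$$A_\beta=A_\alpha[S_\alpha],\qquad Y\cap(A_\beta\setminus A_\alpha)\subseteq S_\alpha .$$
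By induction along $D$, the set $X_{\min D}\cup\bigcup_{\alpha\in D}S_\alpha$ is a basis of $A$. It contains $Y$, a contradiction. ∎

## 4. Stepping up

Let $(B,Z)$ be a $(\lambda,j+1)$-obstruction with blocks $Z^0,\dots,Z^j$. After adjoining $\lambda$ free generators, we may assume that every basic subset of $Z$ extends to a basis of $B$. By Lemma 2(c), $(Z\setminus Z^0)\cup s$ is basic for every small $s\subseteq Z^0$. In particular $|Z^0|=\lambda$.

**The construction.** As $\lambda$ is regular, there are sets $a_\delta\in[\lambda]^\lambda$, for $\delta<\kappa$, with pairwise small intersections [K, II.1.2]. Take copies $(B_\delta,Z_\delta)$ of $(B,Z)$ with
$$Z^0_\delta=a_\delta,\qquad B_\delta\cap B_\varepsilon=a_\delta\cap a_\varepsilon\quad(\delta\ne\varepsilon).$$
For $I\subseteq\kappa$, let $A_I$ be the algebra presented in the variety by the generators $\bigcup_{\delta\in I}B_\delta$ and the operation tables of these $B_\delta$. Put $Y_I=\bigcup_{\delta\in I}(Z_\delta\setminus a_\delta)$. Our obstruction will be
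$$A=A_\kappa,\qquad Y=Y_\kappa,\qquad Y^i=\bigcup_{\delta<\kappa}Z^i_\delta\quad(1\le i\le j).$$

**Pieces of size at most $\lambda$.** If $|I|\le\lambda$, build $A_I$ by attaching the copies one at a time, in order type at most $\lambda$. By regularity, each $B_\delta$ meets the earlier generators in a small set $s\subseteq a_\delta$. Extend $s\cup(Z_\delta\setminus a_\delta)$ to a basis $s\sqcup T$ of $B_\delta$. Attaching $B_\delta=F(s)[T]$ then amounts to freely adjoining $T$. This proves:

**(i)** $A_I$ has a basis containing the sets $Z_\delta\setminus a_\delta$, for $\delta\in I$, as disjoint subsets.

**(ii)** For finite $J\subseteq I$, the algebra $A_J$ is a free factor of $A_I$. (List $J$ first.)

**(iii)** If $\delta\notin I$ and $a_\delta\subseteq\bigcup_{\varepsilon\in I}a_\varepsilon$, then $a_\delta$ is contained in a basis of $A_I$. (Start the construction with $F(a_\delta)$.)

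For every $I\subseteq\kappa$, the algebra $A_I$ is the direct limit of the $A_J$ with $J\subseteq I$ finite. So by (ii) all the $A_I$ embed naturally in $A$. By (i), $(A_\gamma)_{\gamma<\kappa}$ is a filtration of $A$ by free algebras, and $Y_\gamma$ is basic in $A_\gamma$.

**$Y$ is not basic.** Otherwise $Y$ lies in a basis $X$ of $A[W]$, with $|W|=\kappa$. By (F1) and (F2), for club many $\gamma$ the algebra $A'_\gamma=A_\gamma[W_\gamma]$ is a subalgebra generated by a subset of $X$. Take $\gamma$ in this club so large that
$$\bigcup_{\varepsilon<\gamma}a_\varepsilon=\bigcup_{\varepsilon<\kappa}a_\varepsilon .$$
The sets $Z_\delta\setminus a_\delta$ are pairwise disjoint, so one of them, with $\delta\ge\gamma$, misses $A'_\gamma$. Take $\eta>\delta$ in the club.

By (iii), $a_\delta$ is basic in $A'_\gamma$. Also $Z_\delta\setminus a_\delta\subseteq X\cap(A'_\eta\setminus A'_\gamma)$, so Lemma 2(a) makes $Z_\delta$ basic in $A'_\eta$. But $B_\delta$ is a free factor of $A'_\eta$ by (ii). Hence $Z_\delta$ is basic in $B_\delta$, a contradiction.

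It follows that $|A|=\kappa$, since otherwise $(A,Y)=(A_\gamma,Y_\gamma)$ for some $\gamma$. This finishes the case $j=0$.

**The remaining conditions for $j\ge1$.** Fix $1\le i\le j$. Extend each $Z_\delta\setminus Z^i_\delta$ to a basis $T_\delta$ of $B_\delta$. The copies overlap only within the sets $a_\delta\subseteq T_\delta$, so $\bigcup_\delta T_\delta$ is a basis of $A$. It contains $Y\setminus Y^i$.

In particular $A$ is free. By (F1), club many $A_\gamma$ are free factors of $A$, and for these $\gamma$ the set $Y_\gamma$ is basic in $A$. Every subset of $Y$ of size $<\kappa$ lies in one of these $Y_\gamma$. ∎

## 5. The reflection principle

In this section $\lambda$ is regular and uncountable.

### 5.1. Proof of Theorem 1(3)

The principle $\Delta_{\kappa,\lambda}$ of [MS] concerns sentences $Q_1X_1\dots Q_rX_r\,\psi$. Here $\psi$ is first-order with extra predicates $X_i$, and each $Q_i$ means either "for club many small sets" or "for stationarily many small sets". The principle says that if a structure on $\kappa$ satisfies such a sentence, then every club of $\kappa$ contains a substructure of size $\lambda$ that satisfies it.

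Let $(\mathcal C_\alpha)_{\alpha\in C}$ be given. Thinning each club to a continuous chain, we may assume $|\mathcal C_\alpha|=\lambda$. Enumerate $\bigcup_\alpha\mathcal C_\alpha$ as $\{z_\xi:\xi<\kappa\}$. Call a pair of sets from this list *bad* if no single $\mathcal C_\delta$ contains both.

Equip $\kappa$ with the relations "$\eta\in z_\xi$" and "$(z_\xi,z_\zeta)$ is bad", and consider
$$\mathrm{stat}\,X\ \ \mathrm{stat}\,X'\ \ \exists\xi\,\exists\zeta\ \bigl(X=z_\xi\ \wedge\ X'=z_\zeta\ \wedge\ (z_\xi,z_\zeta)\text{ is bad}\bigr).$$
For club many $\delta\in C$ we have $z_\xi\subseteq\delta$ for all $\xi<\delta$. The sentence fails in each such $\delta$, as the club $\mathcal C_\delta$ shows. By $\Delta_{\kappa,\lambda}$ it fails in $\kappa$. So there are clubs $\mathcal D$ and $\mathcal D_x$ ($x\in\mathcal D$) in $[\kappa]^{<\lambda}$ such that no pair $(x,y)$ with $x\in\mathcal D$ and $y\in\mathcal D_x$ is bad.

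Any club of $[\kappa]^{<\lambda}$ restricts to a club of $[\alpha]^{<\lambda}$ for club many $\alpha$. By diagonal intersection, choose a club $D\subseteq C$ such that each $\alpha\in D$ has this property for $\mathcal D$ and for all $\mathcal D_x$ with $x\in\mathcal D\cap\bigcup_{\gamma<\alpha}\mathcal C_\gamma$.

Given $\alpha<\beta$ in $D$ and $s,t$, choose $x\in\mathcal C_\alpha\cap\mathcal D$ containing $s$, and then $y\in\mathcal C_\beta\cap\mathcal D_x$ containing $t$. The pair $(x,y)$ is not bad, as required. ∎

### 5.2. Proof of Theorem 1(4)

We use the standard iteration of Lévy collapses, as in Magidor [M], and recall the usual lifting argument.

**Fact 5.** *If there are infinitely many supercompact cardinals, some forcing extension satisfies the following for every $\lambda=\aleph_k$, $1\le k<\omega$:*

$(*)_\lambda$ *$\lambda^{<\lambda}=\lambda$, and some ${<}\lambda$-closed forcing adds an elementary embedding $e:V\to M$, with $M$ transitive and critical point $\lambda^+$.*

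*Proof.* Let $\kappa_1=\omega_1$, and let $\kappa_2<\kappa_3<\cdots$ be supercompact. Iterate $\mathrm{Col}(\kappa_k,{<}\kappa_{k+1})$ with full support, so that $\kappa_k$ becomes $\aleph_k$.

Fix $\lambda=\kappa_k$ and $\kappa=\kappa_{k+1}$. The final model is $V_0[G*H]$, where $\kappa$ is supercompact in $V_0$, $G$ is generic for $\mathrm{Col}(\lambda,{<}\kappa)$, and $H$ is generic for a ${<}\kappa$-directed closed poset $\mathbb Q$. The collapse forces $\lambda^{<\lambda}=\lambda$, and $\mathbb Q$ preserves this.

Take a $\theta$-supercompactness embedding $e:V_0\to M_0$ with critical point $\kappa$, where $\theta$ exceeds the size of this forcing. Force with $\mathrm{Col}(\lambda,{<}e(\kappa))$, obtaining $K$. The Lévy collapse of an inaccessible to $\lambda^+$ absorbs every separative ${<}\lambda$-closed poset of smaller size [C, §14]. Hence $M_0[G*H*K]=M_0[G']$ for a $\mathrm{Col}(\lambda,{<}e(\kappa))$-generic $G'$ extending $G$, and $e$ lifts to $V_0[G]\to M_0[G']$.

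In $M_0[G']$, the directed set $e[H]$ has size $<e(\kappa)$, so it has a lower bound in $e(\mathbb Q)$. Forcing below this bound lifts $e$ to $V_0[G*H]$. Both additional forcings are ${<}\lambda$-closed, since $M_0[G']$ is closed under ${<}\lambda$-sequences in $V_0[G*H*K]$. ∎

**Lemma 6.** *$(*)_\lambda$ implies $\mathrm R(\lambda)$.*

*Proof.* Let $\mathbb P$ add $e$, and let $\vec{\mathcal C}=(\mathcal C_\alpha)_{\alpha\in C}$ be given. In the extension, $\kappa\in e(C)$. Small subsets of $\kappa$, and ${<}\lambda$-sequences of them, lie in $V$ and are fixed by $e$. So $e(\vec{\mathcal C})_\kappa$ is a club of $[\kappa]^{<\lambda}$ in the extension. By elementarity, any two of its members lie in a common $\mathcal C_\delta$. Let $\dot{\mathcal C}$ name this club.

Take a continuous $\in$-chain $(N_\alpha)_{\alpha<\kappa}$ of elementary submodels of a large $H(\theta)$, each of size $\lambda$, with $\lambda\cup\{\lambda,\mathbb P,\dot{\mathcal C},\vec{\mathcal C}\}\subseteq N_0$. Since $\lambda^{<\lambda}=\lambda$, every ${<}\lambda$-sequence from $N_\alpha$ belongs to $N_{\alpha+1}$. Let $D$ be the club of limit $\alpha\in C$ with $N_\alpha\cap\kappa=\alpha$.

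**Claim 7.** *If $\alpha\in D$, $p\in\mathbb P\cap N_\alpha$ and $s\subseteq\alpha$ is small, there are $q\le p$ and $x\in\mathcal C_\alpha$ with $s\subseteq x$ and $q\Vdash x\in\dot{\mathcal C}$.*

If $\operatorname{cf}\alpha<\lambda$, let $\mu=\operatorname{cf}\alpha$ and let $(\alpha_i)_{i<\mu}$ be increasing and cofinal in $\alpha$. Otherwise let $\mu=\omega$ and $\alpha_i=\alpha$ for all $i$. In both cases $N_\alpha$ is closed under ${<}\mu$-sequences and contains every small subset of each $\alpha_i$.

For $i<\mu$, recursively choose increasing $x_i\in\mathcal C_\alpha$, increasing small $y_i\in N_\alpha$, and decreasing $p_i\in\mathbb P\cap N_\alpha$ below $p$, such that
$$s\cup\bigcup_{k<i}y_k\subseteq x_i,\qquad x_i\cap\alpha_i\subseteq y_i\subseteq\alpha,\qquad p_i\Vdash y_i\in\dot{\mathcal C}.$$
At stage $i$, choose $x_i$ first. Both $x_i\cap\alpha_i$ and $(p_k,y_k)_{k<i}$ belong to $N_\alpha$. So closure of $\mathbb P$ and elementarity provide $p_i,y_i\in N_\alpha$, and then $y_i\subseteq N_\alpha\cap\kappa=\alpha$.

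Now $x=\bigcup_i x_i=\bigcup_i y_i$ lies in $\mathcal C_\alpha$. Any lower bound $q$ of the $p_i$ forces $x\in\dot{\mathcal C}$. This proves the claim.

Given $\alpha<\beta$ in $D$ and $s,t$, apply the claim to $\alpha$, the trivial condition and $s$, obtaining $q,x$. Since $\alpha,s\in N_\beta$, we may take $q,x\in N_\beta$. Apply it again to $\beta,q,t$, obtaining $q',y$. Then $q'$ forces $x,y\in\dot{\mathcal C}$, so $x$ and $y$ lie in a common $\mathcal C_\delta$. ∎

This completes the proof of Theorem 1.

**Remark 8.** We did not quote the consistency of the principles $\Delta$ because the unrestricted form printed in the arXiv version of [MS] fails at $(\aleph_3,\aleph_2)$. Failures of this kind are well known; compare [SS].

Stationarily many $X\in[\omega_3]^{<\omega_2}$ satisfy
$$\operatorname{cf}(\sup X)=\omega_1,\qquad\operatorname{cf}(\sup(X\cap\omega_2))=\omega .$$
To meet a given club, take the union of a suitable $\omega$-chain of cofinal subsets of a closure point of cofinality $\omega_1$. The displayed property is first-order in the order, with predicates for $\omega_2$ and for the two cofinalities.

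Its stationarity reflects to no limit $\delta\in(\omega_2,\omega_3)$. If $\operatorname{cf}\delta<\omega_2$, club many $X\subseteq\delta$ have no supremum in $\delta$. If $\operatorname{cf}\delta=\omega_2$, the two cofinalities agree for club many $X\subseteq\delta$. By Theorem 1(4), the consistency theorem of [MS] is nevertheless true as stated.

## 6. $\mathrm{CP}_1$ does not imply $\mathrm{CP}_2$

Mekler and Shelah also separate the first two principles [MS, Theorem 2.1], using a recursively constructed variety generated by projection algebras. Here is an explicit example, in which being basic is a topological condition. Its algebras are sets with a Boolean algebra action, in the sense of Bergman [B].

Let $K=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$. For a discrete set $W$, let $E(W)$ be the set of continuous maps $K\to W$, that is, of eventually constant sequences. For $m<\omega$, let $f_m(x,y)$ agree with $y$ at $m$ and with $x$ elsewhere.

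**Theorem 9.** *The variety generated by the algebras $(E(W);f_0,f_1,\dots)$ satisfies $\mathrm{CP}_1$ but not $\mathrm{CP}_2$.*

*Proof.* Every term acts by $t(x_1,\dots,x_r)(p)=x_{\sigma(p)}(p)$ for some continuous $\sigma:K\to\{1,\dots,r\}$. Its value on distinct constant maps determines $\sigma$. The constant maps also generate $E(W)$. Hence $E(W)=F(W)$.

*A set $X\subseteq E(W)$ is a basis if and only if the graphs of its members partition $K\times W$.* The induced homomorphism $E(X)\to E(W)$ sends $\sigma$ to $p\mapsto\sigma(p)(p)$. If the graphs form a partition, this is bijective, since the unique $x\in X$ with $x(p)=a(p)$ depends continuously on $p$ for each $a\in E(W)$. Conversely, the graphs of a generating set cover $K\times W$. If distinct $x,x'$ agree somewhere, they agree at some finite $m$. Then $f_m(x,x')=x$, which is not a law, so they do not lie in a common basis.

*For countable $W$, a set $Y\subseteq E(W)$ is basic if and only if its graphs are pairwise disjoint and their union is closed.* Graphs are clopen, so necessity follows from the previous paragraph. For sufficiency, add countably infinitely many points to $W$ and list the resulting set $W'$ in type $\omega$. The complement $O$ of the union of the graphs in $K\times W'$ is clopen and has infinite fibres. Let $g_k(p)$ be the $k$-th point of the fibre over $p$. Each $g_k$ is continuous, and their graphs partition $O$. So $Y\cup\{g_k:k<\omega\}$ is a basis of $E(W')$.

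A union of two closed sets is closed. Hence there is no $(\aleph_0,2)$-obstruction.

Finally, define $h_m\in E(\omega)$ by $h_m(m)=0$ and $h_m(p)=m+1$ for $p\ne m$. The graphs are disjoint, so every finite set of the $h_m$ is basic. Their union contains every $(m,0)$ but not $(\infty,0)$, so it is not closed. Thus $\{h_m:m<\omega\}$ gives an $(\aleph_0,1)$-obstruction. Apply Lemma 3. ∎

## References

- **[B]** G. M. Bergman, *Actions of Boolean rings on sets*, Algebra Universalis 28 (1991), 153–187.
- **[C]** J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010, 775–883.
- **[EM1]** P. C. Eklof and A. H. Mekler, *Categoricity results for $L_{\infty\kappa}$-free algebras*, Ann. Pure Appl. Logic 37 (1988), 81–99.
- **[EM2]** P. C. Eklof and A. H. Mekler, *Almost Free Modules: Set-Theoretic Methods*, North-Holland, 1990.
- **[HPQ1]** T. Hyttinen, G. Paolini and D. E. Quadrellaro, *A new construction principle*, arXiv:2505.10155.
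- **[HPQ2]** T. Hyttinen, G. Paolini and D. E. Quadrellaro, *The construction principle and superstability of free objects in varieties of algebras*, arXiv:2603.04067.
- **[K]** K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
- **[M]** M. Magidor, *Reflecting stationary sets*, J. Symbolic Logic 47 (1982), 755–771.
- **[MaS]** M. Magidor and S. Shelah, *When does almost free imply free? (For groups, transversals, etc.)*, J. Amer. Math. Soc. 7 (1994), 769–830.
- **[MS]** A. H. Mekler and S. Shelah, *Almost free algebras*, Israel J. Math. 89 (1995), 237–259; arXiv:math/9408213.
- **[SS]** S. Shelah and M. Shioya, *Nonreflecting stationary sets in $\mathcal P_\kappa\lambda$*, Adv. Math. 199 (2006), 185–191; arXiv:math/0405013.
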